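\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gEnd}{\underline{End}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
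\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\MCM}{MCM}
\DeclareMathOperator{\Qgr}{QGr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Noncommutative resolutions and cluster tilting]
{Noncommutative resolutions and cluster tilting modules: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative resolution, AS-Gorenstein algebra, isolated singularity, cluster tilting module}
\subjclass[2020]{14A22, 16S38, 16E65, 16G50}

\begin{abstract}
Li, Shen and Wu proved that the noncommutative resolutions of an AS-Gorenstein isolated singularity of dimension $d\geqslant 2$ are the endomorphism rings of its $(d-1)$-cluster tilting modules, and that these rings are noetherian and AS-regular. We give a short proof under the same hypotheses, that is, for locally finite bounded-below $\mathbb{Z}$-graded algebras over any field. Depth over the endomorphism ring is read off from a free coresolution over the singularity. The noncommutative Serre theorem, the $\chi$-conditions, balanced dualizing complexes and Serre functors are not needed for this. We also give a separate short proof of their Morita theorem for quotient categories.
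\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the relation between resolutions of noncommutative graded singularities and cluster tilting modules. Van den Bergh \cite{V1} proposed to replace a crepant resolution of a Gorenstein singularity by an endomorphism ring which is Cohen-Macaulay and of finite global dimension. For orders with an isolated singularity, Iyama \cite{I2} showed that the maximal Cohen-Macaulay (MCM) generator-cogenerators giving such rings are the cluster tilting modules. In that setting a central subring makes the endomorphism ring noetherian, and it measures depth over both rings at once.

An AS-Gorenstein algebra $A$ need not be finite over its center. Following Artin-Zhang \cite{AZ}, its geometry is carried by the category $\qgr A$ of finitely generated graded modules modulo finite-dimensional ones, with its shift $s$. One calls $A$ an isolated singularity when $\qgr A$ has finite global dimension. For connected $A$, Ueyama \cite{Ue2} obtained regular algebras from cluster tilting modules with $\mathbb{N}$-graded endomorphism rings, and He-Ye \cite{HY} proved that endomorphism rings of MCM modules are right noetherian. Li-Shen-Wu \cite{LSW} established the full correspondence for \emph{commonly graded} algebras, that is, locally finite bounded-below $\mathbb{Z}$-graded algebras. It is applied to quadric hypersurfaces in \cite{CLW2}. An extension beyond the Gorenstein case \cite{LW2} is not considered here.

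Our aim is a simpler proof of the main theorem of \cite{LSW}, which consists of Theorems 1.3 and 1.4 there, in the stronger form given by their Theorems 6.5 and 6.6. For $M\in\gr A$ put
\begin{align*}
M^{\perp}&=\{N\in\MCM(A)\mid \gExt^i_A(M,N)=0\text{ for }0<i<d-1\},\\
{}^{\perp}M&=\{N\in\MCM(A)\mid \gExt^i_A(N,M)=0\text{ for }0<i<d-1\},
\end{align*}
where $d$ is the dimension of $A$.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $A$ be a commonly graded AS-Gorenstein isolated singularity of dimension $d\geqslant2$. For $M\in\gr A$, with $B=\gEnd_A(M)$ and $M'=\gHom_A(M,A)$, the following conditions are equivalent.
\begin{enumerate}
\item $M$ is $(d-1)$-cluster tilting, that is, $\add M=M^\perp={}^\perp M$.
\item $\add M=M^\perp$.
\item $\add M={}^\perp M$.
\item $M$ gives a noncommutative resolution $B$ of $A$ (Definition \ref{def-res}).
\item $M$ is MCM, and $M'$ gives a noncommutative resolution $B^o$ of $A^o$.
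\item $M$ is an MCM generator, and $B$ is noetherian and AS-regular of dimension $d$.
\end{enumerate}
In this case $-\otimes_AM'$ and $-\otimes_BM$ induce quasi-inverse equivalences between $(\qgr A,s)$ and $(\qgr B,s)$, and $A$ and $B$ have isomorphic centers.
\end{theorem}

Both \cite{Ue2} and \cite{LSW} pass from $A$ to $B$ through cohomology in the quotient categories. The proof in \cite{LSW} first extends the noncommutative Serre theorem of \cite{AZ} and builds a Morita theory on it. It uses the Serre functor of \cite{Ue1} to change sides, verifies the $\chi$-conditions for $B$, and obtains a balanced dualizing complex from a version of \cite{V2}. It concludes with a regularity criterion from \cite{LW1} and the Auslander-Buchsbaum formula of \cite{HY}.

None of these steps is used here. We work in the module categories, starting from the formal isomorphisms
\[
M'\otimes_B\gExt^i_B(Y,B)\cong\gExt^i_B(Y,M')\cong\gExt_A^i(Y\otimes_BM,A).
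\]
They show that the projective $B$-module $M'$ has depth $d$ for \emph{every} MCM generator $M$. Hence $\gHom_A(M,-)$ turns a free coresolution of an MCM module $N$ into a complex of projective modules of depth $d$ with cohomology $\gExt^\bullet_A(M,N)$. Both directions of the correspondence follow from this complex. The same isomorphisms give the finiteness needed for AS-regularity. Apart from elementary graded ring theory, we quote only two general facts on derived categories, stated as (Q) and (D) in Section \ref{prelim}.

Several ingredients are borrowed, although we prove them in full. The argument that $B$ is noetherian is He-Ye's \cite[Theorem 3.2]{HY}. Bounding the global dimension by resolutions in $\add M$ is Auslander's method, as in \cite{I2,Ue2}. The depth criterion in Proposition \ref{criterion} goes back to \cite{I1} for orders, and its last step is the argument of the acyclicity lemma \cite{PS}. Our contribution is to let the displayed isomorphisms do the work of the missing central subring, and to derive directly the consequences of isolatedness that this requires (Lemma \ref{finite}).

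The Morita theorem \cite[Theorem 1.2]{LSW} is thus no longer needed for Theorem \ref{intro-main}. It too can be proved without the noncommutative Serre theorem.

\begin{theorem}[Theorem \ref{morita}]\label{intro-morita}
Let $A$ and $B$ be noetherian commonly graded algebras of depth at least $2$ satisfying $\chi_1$. Every equivalence $(\qgr A,s)\to(\qgr B,s)$ is induced by the Morita context of a module $M_A$ with $\gEnd_A(M)\cong B$. Both bimodules of this context are finitely generated on each side, and $A$ and $B$ have isomorphic centers.
\end{theorem}

Section \ref{prelim} fixes definitions and standard facts. Section \ref{singularities} treats endomorphism rings of MCM generators. In Section \ref{resolutions} we prove Theorem \ref{intro-main} and deduce the uniqueness of resolutions in dimensions $2$ and $3$. Section \ref{equivalences}, which is independent of Sections \ref{singularities} and \ref{resolutions}, proves Theorem \ref{intro-morita}.

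\section{Preliminaries}\label{prelim}

\subsection{Notations and conventions}
Our definitions are those of \cite{LSW}. Algebras are commonly graded over a field $k$. Modules, ideals and homological dimensions are graded. Modules are right modules, and left $\Lambda$-modules are modules over the opposite algebra $\Lambda^o$. Noetherian means noetherian on both sides; for $\mathbb{Z}$-graded rings this can be tested on graded one-sided ideals \cite{NO}. Global dimension can be computed on finitely generated modules, and it is the same on both sides for a noetherian algebra.

We write $\gr\Lambda$ for the category of finitely generated modules, and $\gHom$ and $\gExt$ for the sums over all degree shifts. The category $\add X$ consists of the summands of finite sums of shifts of $X$. We call $X$ a \emph{generator} if $\Lambda\in\add X$.

Let $\Lambda$ be right noetherian with graded Jacobson radical $J$. Then $\Lambda/J$ is finite-dimensional and graded semisimple \cite[Lemma 3.2]{CKWZ}. So the simple modules and all $\Lambda/J^n$ are finite-dimensional. Put
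\[
\Gamma_\Lambda=\varinjlim\gHom_\Lambda(\Lambda/J^n,-),\qquad
\depth X=\inf\{i\mid\gExt^i_\Lambda(\Lambda/J,X)\neq0\},
\]
and $\cd\Gamma_\Lambda=\sup\{i\mid R^i\Gamma_\Lambda\neq0\}$. A module $X\in\gr\Lambda$ is \emph{MCM} if $X=0$ or $\depth X=\cd\Gamma_\Lambda<\infty$. These modules form the category $\MCM(\Lambda)$.

By induction on length, $\gExt^i_\Lambda(T,X)=0$ whenever $T$ is finite-dimensional and $i<\depth X$. This has two consequences. First, if $t=\depth X$ is finite, the transition maps in $R^t\Gamma_\Lambda X=\varinjlim\gExt^t_\Lambda(\Lambda/J^n,X)$ are injective. Hence
\begin{equation}\label{cd}
\depth X\leqslant\cd\Gamma_\Lambda\leqslant\gldim\Lambda\qquad\text{if }\depth X<\infty.
\end{equation}
Second, if $0\to Z\to C^0\to\cdots\to C^r\to W\to0$ is exact and all $C^j$ have depth at least $d$, then dimension shifting gives
\begin{equation}\label{shift}
\gExt^i_\Lambda(T,Z)\cong\gExt^{i-r-1}_\Lambda(T,W)\qquad(i<d,\ \dim_kT<\infty).
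\end{equation}
In particular, $\depth Z\geqslant d$ if $r=d-1$.

\subsection{Quotient categories}
For right noetherian $\Lambda$, let $\pi:\gr\Lambda\to\qgr\Lambda$ be the quotient by the finite-dimensional modules, and let $s$ be the induced shift. An equivalence of pairs $(\qgr\Lambda,s)$ is a $k$-linear equivalence commuting with $s$ up to natural isomorphism. We use the following case of a theorem on arbitrary Serre quotients \cite[Theorem 3.2]{Mi1}.

\begin{itemize}
\item[(Q)] \emph{$\D^b(\qgr\Lambda)$ is the Verdier quotient of $\D^b(\gr\Lambda)$ by the complexes with finite-dimensional cohomology. In particular, a morphism killed by $\pi$ factors through such a complex.}
\end{itemize}

We write the pairings of a graded Morita context $(A,B,{}_BM_A,{}_AM'_B)$ as products. The bimodule $M$ of such a context is \emph{modulo-torsion-invertible} if $A$ and $B$ are noetherian, $M$ and $M'$ are finitely generated on each side, and $A/M'M$ and $B/MM'$ are finite-dimensional. The next lemma is classical; compare \cite{Mu} and \cite[Theorem 2.16]{LSW}.

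\begin{lemma}\label{context}
If $M$ is modulo-torsion-invertible, then $-\otimes_AM'$ and $-\otimes_BM$ induce quasi-inverse equivalences between $(\qgr A,s)$ and $(\qgr B,s)$. The functors $M\otimes_A-$ and $M'\otimes_B-$ do the same for $A^o$ and $B^o$.
\end{lemma}
\begin{proof}
The bimodules have resolutions by finitely generated free modules on each side. So the tensor functors and their $\Tor_1$ preserve finite-dimensionality, and the functors descend to the quotients. For $Y\in\gr B$, the natural map $\varepsilon:Y\otimes_BM\otimes_AM'\to Y$ satisfies $z(mm')=\varepsilon(z)\otimes m\otimes m'$ for all $z$ in its domain. Its kernel and cokernel are therefore finitely generated $B/MM'$-modules, and $\pi\varepsilon$ is invertible. The other three composites are treated in the same way.
\end{proof}

\subsection{AS-Gorenstein algebras and MCM modules}

\begin{definition}
An algebra $\Lambda$ is \emph{AS-Gorenstein of dimension $d$} if
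\begin{enumerate}
\item it has injective dimension $d$ on each side;
\item $\gExt^i(S,\Lambda)=0$ for $i\neq d$ and every simple left or right module $S$;
\item the functors $\gExt^d(-,\Lambda)$ match the isomorphism classes of simple right modules bijectively with those of simple left modules.
\end{enumerate}
It is \emph{AS-regular} if in addition $\gldim\Lambda=d$.
\end{definition}

The second fact we quote is biduality; see \cite[Corollary 2.11]{Mi2}, and \cite[\S2.2]{IKU} for the graded form.

\begin{itemize}
\item[(D)] \emph{If $\Lambda$ is noetherian of finite injective dimension on each side, the functors $(-)^\vee=R\gHom(-,\Lambda)$ are quasi-inverse dualities between $\D^b(\gr\Lambda)$ and $\D^b(\gr\Lambda^o)$.}
\end{itemize}

The following properties of MCM modules are well known for connected algebras. Part (1) combines the Auslander-Bridger formula \cite{AB} with the usual computation of local cohomology. We include a proof for our gradings.

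\begin{lemma}\label{mcm}
Let $A$ be noetherian and AS-Gorenstein of dimension $d$.
\begin{enumerate}
\item $\cd\Gamma_A=d$, and $X\in\gr A$ is MCM if and only if $\gExt^i_A(X,A)=0$ for all $i>0$.
\item $(-)^*=\gHom(-,A)$ is a duality between $\MCM(A)$ and $\MCM(A^o)$ which preserves $\gExt$ groups. Every MCM module has a coresolution by finitely generated free modules.
\item If $0\to N\to X_{d-1}\to\cdots\to X_0\to X\to0$ is exact and all $X_j$ are MCM, then $N$ is MCM.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $E=\gExt^d(-,A)$. For finite-dimensional $T$, induction on length shows that $T^\vee\cong ET[-d]$ and that $ET$ is finite-dimensional. By (D), $E$ is an exact duality on finite-dimensional modules, and
\begin{equation}\label{dual}
\gExt^i_A(T,X)\cong\gExt^{i-d}_{A^o}(X^\vee,ET).
\end{equation}
Let $X\neq0$, and let $g$ be maximal with $\gExt^g_A(X,A)\neq0$. The right side vanishes for $i<d-g$. For $i=d-g$ it is $\gHom_{A^o}(\gExt_A^g(X,A),ET)$, which is nonzero when $ET$ is a simple quotient of $\gExt_A^g(X,A)$. Thus $\depth X=d-g$. In view of \eqref{cd}, it remains to prove $\cd\Gamma_A\leqslant d$.

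Put $I=\varinjlim E(A/J^n)$. On finite-dimensional left modules $U$, the functor $\gHom_{A^o}(U,I)\cong\varinjlim\gHom_A(A/J^n,EU)\cong EU$ is exact. A homogeneous map from a left ideal $L$ to $I$ has finite-dimensional image. So it kills $L\cap AA_{\geqslant m}$ for large $m$, and the induced map extends to the finite-dimensional module $A/AA_{\geqslant m}$. By Baer's criterion $I$ is injective. Taking the limit of \eqref{dual} over $T=A/J^n$ gives
\[
R^i\Gamma_AX\cong\gHom_{A^o}(\gExt_A^{d-i}(X,A),I)=0\qquad(i>d).
\]
This vanishing extends to all modules because $R^i\Gamma_A$ commutes with direct limits.

(2) The duality follows from (1) and (D). To coresolve $X$, dualize a resolution of $X^*$ by finitely generated free modules.

(3) By (1), $\gExt^i_A(N,A)\cong\gExt^{i+d}_A(X,A)=0$ for $i>0$.
\end{proof}

\section{Noncommutative isolated singularities}\label{singularities}

In this section we show that the endomorphism ring of an MCM generator is noetherian, and we compute depth over it.

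\subsection{Finiteness of extension groups}

\begin{definition}
A noetherian AS-Gorenstein algebra $A$ is an \emph{AS-Gorenstein isolated singularity} if there is an integer $n\geqslant1$ such that $\Hom_{\D^b(\qgr A)}(\cX,\cY[i])=0$ for all $\cX,\cY\in\qgr A$ and all $i\geqslant n$.
\end{definition}

Until the end of Section \ref{resolutions}, $A$ is such an algebra, of dimension $d\geqslant2$. Isolatedness enters only through the next lemma. Its statements are \cite[Lemmas 5.8 and 5.10]{LSW}; see also \cite[Lemma 5.7]{Ue1}. The factorization in our proof is of a kind familiar from singularity categories of schemes \cite{Or}.

\begin{lemma}\label{finite}
\begin{enumerate}
\item $A^o$ is an AS-Gorenstein isolated singularity.
\item $\dim_k\gExt^i_A(X,N)<\infty$ for $X\in\MCM(A)$, $N\in\gr A$ and $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The dualities $(-)^\vee$ preserve complexes with finite-dimensional cohomology. By (Q) they induce a duality $\D^b(\qgr A^o)\to\D^b(\qgr A)$. It sends objects of $\qgr A^o$ to complexes with cohomology in degrees $0,\dots,d$. So if $n$ is a bound for $A$, then $n+d$ is one for $A^o$.

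(2) A resolution of $N$ by finitely generated free modules defines a morphism $\xi:N\to\Omega^nN[n]$, where $\Omega^nN$ is the $n$-th syzygy. Since $\gExt^{>0}_A(X,A)=0$, the map
\[
\xi_*:\gExt^i_A(X,N)\longrightarrow\gExt_A^{i+n}(X,\Omega^nN)
\]
is bijective. On the other hand $\pi\xi=0$, so by (Q) $\xi$ factors through a bounded complex $T$ with finite-dimensional cohomology. Hence $\xi_*$ factors through $\gExt^i_A(X,T)$. This space is finite-dimensional, because $X$ has a resolution by finitely generated free modules.
\end{proof}

\subsection{Endomorphism rings of MCM generators}
Fix an MCM generator $M$, and put
\[
B=\gEnd_A(M),\qquad M'=M^*,\qquad F=\gHom_A(M,-),\qquad G=-\otimes_BM.
\]
The algebra $B$ is commonly graded, since as a graded space it embeds in a finite sum of shifts of $M$. By Lemmas \ref{mcm}(2) and \ref{finite}(1), the triple $(A^o,M',B^o)$ satisfies the same hypotheses as $(A,M,B)$. We refer to this as \emph{symmetry}.

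The functor $F$ restricts to an equivalence from $\add M$ to the category $\add B$ of finitely generated projective modules. As $A\in\add M$, the modules $M'_B=FA$ and ${}_BM=\gHom_A(A,M)$ are finitely generated projective. In particular $G$ is exact. The composition map
\[
FN\otimes_B\gHom_A(X,M)\longrightarrow\gHom_A(X,N)
\]
is bijective for $X=M$, hence for $X=A$. Thus the counit $GF\to\id$ is an isomorphism, and $M'M=A$.

\begin{proposition}[{cf.\ \cite[Theorem 3.2, Proposition 3.4]{HY}}]\label{noetherian}
The algebra $B$ is noetherian, and $M$ is modulo-torsion-invertible.
\end{proposition}
\begin{proof}
If $f$ is a surjection in $\gr A$, then $\Coker Ff$ embeds in $\gExt^1_A(M,\Ker f)$, so it is finite-dimensional by Lemma \ref{finite}(2).

Let $L$ be a right ideal of $B$. The submodule $LM$ of $M_A$ is finitely generated. So there is a surjection $f$ from a finite sum of shifts of $M$ onto $LM$ whose components lie in $L$. The image $L_0$ of $Ff$ is the right ideal generated by these components, and
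\[
L_0\subseteq L\subseteq F(LM).
\]
Hence $L/L_0$ is finite-dimensional and $L$ is finitely generated. By symmetry $B$ is also left noetherian.

Now let $f$ be a surjection from a finitely generated free module onto $M$. The image of $Ff$ lies in $MM'$, so $B/MM'$ is finite-dimensional. The other requirements were noted above.
\end{proof}

It follows that every $Y\in\gr B$ has a projective resolution of the form $FM_\bullet$, where $M_\bullet$ is a complex in $\add M$. Applying the exact functor $G$ shows that $M_\bullet$ is a resolution of $GY$.

\begin{lemma}\label{comparison}
For all $Y\in\gr B$ and all $i$,
\begin{equation}\label{key}
M'\otimes_B\gExt^i_B(Y,B)\cong\gExt^i_B(Y,M')\cong\gExt^i_A(GY,A).
\end{equation}
Consequently $\depth M'_B=d$, and $\gExt^i_B(T,B)$ is finite-dimensional for every finite-dimensional $B$-module $T$.
\end{lemma}
\begin{proof}
The first isomorphism holds because $M'_B$ is finitely generated projective. For the second, $\gHom_B(FM_\bullet,FA)\cong\gHom_A(M_\bullet,A)$. The latter complex computes $\gExt_A^\bullet(GY,A)$, since $\gExt_A^{>0}(M,A)=0$.

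The functor $G$ preserves finite-dimensionality, and a simple $A$-module $S$ is the image under $G$ of the finite-dimensional module $FS$. So \eqref{key} gives $\depth M'_B=\depth A_A=d$. Finally, $\gExt^i_B(T,B)$ is a finitely generated left $B$-module. By \eqref{key} the equivalence $\qgr B^o\to\qgr A^o$ of Lemma \ref{context} sends it to zero, so it is finite-dimensional.
\end{proof}

The following proposition replaces \cite[Propositions 5.14 and 5.15]{LSW}.

\begin{proposition}\label{criterion}
An MCM $A$-module $N$ belongs to $M^\perp$ if and only if $\depth FN\geqslant d$. In that case $FN$ is a $d$-th syzygy in $\gr B$.
\end{proposition}
\begin{proof}
Choose a coresolution $0\to N\to Q^0\to Q^1\to\cdots$ by finitely generated free modules, and put $C^\bullet=FQ^\bullet$. Each $C^j$ lies in $\add M'_B$, so it is projective and has depth at least $d$ by Lemma \ref{comparison}. Since $\gExt^{>0}_A(M,Q^j)=0$, we have $H^i(C^\bullet)\cong\gExt^i_A(M,N)$.

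Let $r$ be the least positive integer such that $H^r(C^\bullet)\neq0$ or $r=d-1$. With $W=\Coker(C^{r-1}\to C^r)$, the sequence
\[
0\to FN\to C^0\to\cdots\to C^r\to W\to0
\]
is exact. If $N\in M^\perp$, then $r=d-1$. So $FN$ is a $d$-th syzygy of $W$, and $\depth FN\geqslant d$ by \eqref{shift}. If $N\notin M^\perp$, then $r+1<d$ and $T=H^r(C^\bullet)$ is a nonzero submodule of $W$. It is finite-dimensional by Lemma \ref{finite}(2). Now \eqref{shift} gives $\gExt_B^{r+1}(T,FN)\cong\gHom_B(T,W)\neq0$, so $\depth FN<d$.
\end{proof}

\section{Noncommutative resolutions}\label{resolutions}

\subsection{Resolutions and cluster tilting modules}

\begin{definition}[{\cite[Definition 6.1]{LSW}}]\label{def-res}
A module $M\in\gr A$ \emph{gives a noncommutative resolution} $B=\gEnd_A(M)$ of $A$ if $M$ is an MCM generator, $\gldim B=d$, and $B_B$ is MCM.
\end{definition}

\begin{theorem}\label{main}
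Conditions (1)--(6) of Theorem \ref{intro-main} are equivalent. When they hold, $-\otimes_AM'$ and $-\otimes_BM$ induce quasi-inverse equivalences between $(\qgr A,s)$ and $(\qgr B,s)$, and $A$ and $B$ have isomorphic centers.
\end{theorem}
\begin{proof}
Each condition makes $M$ an MCM generator. For (1)--(3), $M$ is MCM because it lies in $\add M$, and then $A\in M^\perp\cap{}^\perp M$. For (5), use $M\cong(M')^*$. So Section \ref{singularities} applies. We compare all six conditions with
\begin{equation}\label{star}
\gldim B\leqslant d\quad\text{and}\quad M\in M^\perp.\tag{$\star$}
\end{equation}
Symmetry preserves \eqref{star}, exchanges (2) with (3), and exchanges (4) with (5). Also, (1) is the conjunction of (2) and (3). It therefore suffices to treat (2), (4) and (6). By Proposition \ref{criterion}, $M\in M^\perp$ is equivalent to $\depth B_B\geqslant d$.

(2) $\Rightarrow$ \eqref{star}. We have $M\in M^\perp$, so $\depth B_B\geqslant d$. Let $FM_\bullet$ be a projective resolution of $Y\in\gr B$ as above, and put $N=\Ker(M_{d-1}\to M_{d-2})$. Then $N$ is MCM by Lemma \ref{mcm}(3). Since $F$ is left exact,
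\[
0\to FN\to FM_{d-1}\to\cdots\to FM_0\to Y\to0
\]
is exact, so $\depth FN\geqslant d$ by \eqref{shift}. Proposition \ref{criterion} gives $N\in M^\perp=\add M$. Thus $FN$ is projective, and $Y$ has projective dimension at most $d$.

\eqref{star} $\Rightarrow$ (2). From $M\in M^\perp$ we get $\add M\subseteq M^\perp$. If $N\in M^\perp$, then $FN$ is a $d$-th syzygy in $\gr B$ by Proposition \ref{criterion}, hence projective. So $N\cong GFN\in\add M$.

\eqref{star} $\Leftrightarrow$ (4). The module $M'\in\add B$ has depth $d$. Together with \eqref{cd}, this gives
\[
\depth B_B\leqslant d\leqslant\cd\Gamma_B\leqslant\gldim B.
\]
Each of \eqref{star} and (4) says that these four numbers are equal.

\eqref{star} $\Leftrightarrow$ (6). If (6) holds, then $\depth B_B=\gldim B=d$, which gives \eqref{star}. Conversely, assume \eqref{star}. The algebra $B$ is noetherian by Proposition \ref{noetherian}. By the previous paragraph and symmetry, its depth and global dimension equal $d$ on each side. Hence so does its injective dimension, and $\gExt^i(T,B)=0$ for $i\neq d$ and every finite-dimensional left or right module $T$. By Lemma \ref{comparison} and symmetry, $\gExt^d(T,B)$ is finite-dimensional. So (D) shows that $\gExt^d(-,B)$ is a duality between the abelian categories of finite-dimensional right and left modules. Such a duality matches the simple objects, and (6) follows.

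The equivalences of quotient categories come from Proposition \ref{noetherian} and Lemma \ref{context}. Finally, $\gHom_A(-,M)$ is fully faithful on $\add M$, which contains $A$, so $\gEnd_{B^o}(M)\cong A^o$. Both centers are therefore the ring of bimodule endomorphisms of $M$.
\end{proof}

\subsection{Uniqueness in dimensions two and three}
We recover \cite[Theorem 1.5]{LSW}. As there, the deduction follows Iyama \cite[Theorem 5.3.2]{I2}.

\begin{corollary}
Any two noncommutative resolutions of $A$ are Morita equivalent if $d=2$, and derived equivalent if $d=3$.
\end{corollary}
\begin{proof}
Let $M$ and $N$ give resolutions, and put $U=FN$. Since the counit $GF\to\id$ is invertible, $F$ is fully faithful and $\gEnd_B(U)\cong\gEnd_A(N)$. If $d=2$, then $\add M=\MCM(A)=\add N$, so $U$ is a progenerator.

Let $d=3$. A free coresolution of $N$ exhibits $U$ as a second syzygy in $\gr B$. So $U$ has a projective resolution $0\to FM_1\to FM_0\to U\to0$, and $0\to M_1\to M_0\to N\to0$ is exact. Therefore
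\[
\gExt^1_B(U,U)\cong\Coker\bigl(\gHom_A(M_0,N)\to\gHom_A(M_1,N)\bigr),
\]
which embeds in $\gExt^1_A(N,N)=0$. The same construction over $A^o$, with $(N^*,M^*)$ in place of $(M,N)$, gives after dualizing an exact sequence $0\to M\to N^0\to N^1\to0$ with $N^j\in\add N$. As $\gExt^1_A(M,M)=0$, the sequence $0\to B\to FN^0\to FN^1\to0$ is exact. Thus $U$ is a tilting module, and a ring is derived equivalent to the endomorphism ring of any tilting module \cite{Ri}.
\end{proof}

\section{Equivalences between quotient categories}\label{equivalences}

In this section we prove \cite[Theorem 4.5 and Corollary 4.6]{LSW}, which contain Theorem \ref{intro-morita}. A version for general Gabriel topologies is developed in \cite{CLW1}. The proof below is the classical Morita argument, applied to the two structure objects.

Let $\Lambda$ be right noetherian. A module is \emph{torsion} if it is a union of finite-dimensional submodules. The quotient $\Qgr\Lambda$ of the category of all modules by the torsion ones contains $\qgr\Lambda$ as a full subcategory. By Gabriel localization \cite[Chapter 4]{Po}, $\pi$ has a fully faithful right adjoint $\omega$ with torsion-free values, $\pi\omega\cong\id$, and the unit $X\to\omega\pi X$ has torsion kernel and cokernel. Write
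\[
[\cX,\cY]=\bigoplus_{i\in\mathbb{Z}}\Hom(\cX,s^i\cY),
\]
so that $\omega\cong[\pi\Lambda,-]$. If $\depth\Lambda\geqslant2$, then $\Lambda\cong[\pi\Lambda,\pi\Lambda]$. Indeed, the unit is injective, and a simple submodule $S$ of its cokernel would lift to the torsion-free module $\omega\pi\Lambda$, because $\gExt_\Lambda^1(S,\Lambda)=0$. The condition $\chi_1$ means that $\gExt^1_\Lambda(\Lambda/J,X)$ is finite-dimensional for all $X\in\gr\Lambda$.

\begin{theorem}\label{morita}
Let $A$ and $B$ be right noetherian algebras of depth at least $2$ satisfying $\chi_1$. Let $\Phi:(\qgr A,s)\to(\qgr B,s)$ be an equivalence with quasi-inverse $\Psi$. Put $M=\omega\Psi\pi B$ and $M'=\omega\Phi\pi A$. Then there is a graded Morita context $(A,B,M,M')$ with the following properties.
\begin{enumerate}
\item $B\cong\gEnd_A(M)$ and $A\cong\gEnd_B(M')$ as algebras, while $M'\cong\gHom_A(M,A)$ and $M\cong\gHom_B(M',B)$ as bimodules. These maps identify the context with those defined by $M_A$ and by $M'_B$.
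\item $M_A$ and $M'_B$ are finitely generated, and $A/M'M$ and $B/MM'$ are finite-dimensional. If $B$ (resp.\ $A$) is left noetherian, then ${}_BM$ (resp.\ ${}_AM'$) is finitely generated.
\item $\Phi\cong\pi[\pi M,-]$ and $\Psi\cong\pi[\pi M',-]$. These functors are induced by $-\otimes_AM'$ and $-\otimes_BM$ respectively.
\item The centers $Z(A)$ and $Z(B)$ are isomorphic.
\end{enumerate}
If $A$ and $B$ are noetherian, the context also induces an equivalence between $(\qgr A^o,s)$ and $(\qgr B^o,s)$.
\end{theorem}
\begin{proof}
Identify the two categories, with their shifts, by $\Phi$. We then have one category with two objects $\cA=\pi_AA$ and $\cB=\pi_BB$, and
\[
A=[\cA,\cA],\qquad B=[\cB,\cB],\qquad M=[\cA,\cB],\qquad M'=[\cB,\cA].
\]
Composition defines the context. Statement (1) is the full faithfulness of $\omega_A=[\cA,-]$ and $\omega_B=[\cB,-]$ on these objects. As $A$ and $B$ play the same role, we prove one half of (2) and of (3).

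(2) Choose an epimorphism $p:\bigoplus_{j=1}^ts^{r_j}\cB\to\cA$. The map $\omega_Ap$ has image in $M'M$, and its cokernel is torsion because $\pi_A\omega_A\cong\id$. So $A/M'M$ is finite-dimensional. The map $[p,\cB]$ embeds ${}_BM$ in a finitely generated free module. So $M$ is locally finite and bounded below, and ${}_BM$ is finitely generated if $B$ is left noetherian.

Write $\cB=\pi_AX$ with $X\in\gr A$, and let $K$ be the image of $X$ in $M=\omega_A\pi_AX$. Then $V=M/K$ is torsion. Since $M$ is torsion-free, the socle $\gHom_A(A/J,V)$ embeds in $\gExt^1_A(A/J,K)$, which is finite-dimensional. Each nonzero homogeneous element of $V$ has a nonzero homogeneous multiple in the socle. As $A$ is bounded below, $V$ is therefore bounded above. Hence $V$ is finite-dimensional and $M_A$ is finitely generated.

(3) We have $\Phi\cong\pi_B\omega_B\Phi\cong\pi_B[\cB,-]$ and $\cB\cong\pi_AM$. For $X\in\gr A$, composition gives a natural map $X\otimes_AM'\to[\cB,\pi_AX]$, which is bijective when $X$ is free. After applying $\pi_B$, both sides are right exact in $X$, the right side being $\Phi\pi_AX$. A free presentation of $X$ now gives $\pi_B(X\otimes_AM')\cong\Phi\pi_AX$.

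(4) By (1) there are algebra maps $\alpha:Z(A)\to Z(B)$ and $\beta:Z(B)\to Z(A)$ determined by $\alpha(z)m=mz$ and $\beta(w)m'=m'w$. For $z\in Z(A)$,
\[
\beta(\alpha(z))\,m'm=m'\alpha(z)m=m'mz=zm'm.
\]
So $\beta(\alpha(z))-z$ annihilates $M'M$, and by (2) it generates a finite-dimensional right ideal. As $A$ is torsion-free, $\beta\alpha=\id$. Likewise $\alpha\beta=\id$.

The last assertion follows from (2) and Lemma \ref{context}.
\end{proof}

\end{document}
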